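\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}

\title[Semi-local simple connectedness from volume comparison]{Semi-local simple connectedness of Ricci limit spaces from volume comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pan and Wang proved that a limit of $n$-manifolds with $\Ric\ge-(n-1)$ and non-collapsed local universal covers is semi-locally simply connected, and Wang later removed the volume assumption. We give a short proof, also without the volume assumption, in which curvature enters only through Bishop's comparison of volume elements on smooth manifolds. It needs no structure theory of limit spaces and no Lie groups. The new ingredients are a volume estimate for bisectors and a counting argument for finite groups of isometries.
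\end{abstract}

\maketitle

\section{Introduction}

This paper is about small loops in Ricci limit spaces, that is, in pointed Gromov-Hausdorff limits $(X,p)$ of complete Riemannian $n$-manifolds $(M_i,p_i)$ with $\Ric\ge-(n-1)$. Sormani and Wei showed that such a space has a universal cover \cite{SW01,SW04}. Semi-local simple connectedness, which makes this cover simply connected, was obtained by Pan and Wei for non-collapsing sequences \cite{PanWei}. Pan and Wang extended it to sequences whose local universal covers do not collapse \cite{PanWang}. Wang then proved it for all Ricci limit spaces \cite{Wang1} and for $\mathrm{RCD}^*(K,N)$ spaces \cite{Wang2}.

Our purpose is to give an elementary proof of the main theorem of Pan and Wang \cite[Theorem 1.1]{PanWang}. It is stated in terms of the $1$-contractibility radius
$$\rho(t,x)=\inf\{\rho\ge t \mid \text{every loop in } B_t(x) \text{ contracts in } B_\rho(x)\},$$
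where $B_t(x)$ is the open ball and $\inf\emptyset=\infty$.

\begin{thm}\label{semi}
Suppose that $(X,p)$ is the limit of complete Riemannian $n$-manifolds $(M_i,p_i)$, possibly with boundary, and that for each $i$,\\
(1) $B_4(p_i)$ has compact closure and does not meet $\partial M_i$,\\
(2) $\Ric\ge-(n-1)$ on $B_4(p_i)$.\\
Then $\lim\limits_{t\to0}\rho(t,x)=0$ for every $x\in B_4(p)$.
\end{thm}

In \cite{PanWang} one assumes in addition that a unit ball centered over $p_i$ in the universal cover of $B_4(p_i)$ has volume bounded away from $0$, and the conclusion is stated for $x\in B_{1/800}(p)$. So Theorem \ref{semi} contains that result. The form without a volume bound is due to Wang \cite[Theorem A]{Wang1}. Moving the base points gives the following.

\begin{cor}
Every Ricci limit space is semi-locally simply connected.
\end{cor}

The earlier proofs all rest on the structure theory of limit spaces. Those in \cite{PanWang,Wang1} use a slice theorem for pseudo-groups. This requires connectedness properties of the regular set \cite{CC00,CN12}, the Gleason-Yamabe theorem and Palais's slice theorem. The shortest route known to us is that of \cite{Wang2}, which quotes the stability of relative $\delta$-covers \cite{SW04,MW}. Stability is proved first at regular points, with the Abresch-Gromoll inequality, and is then carried to other points by a measure on the covers. The existence of regular points in turn depends on the splitting theorem for non-smooth spaces; see \cite{CC96,CC97}.

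We use none of these results. Instead, we prove the following form of stability directly on the manifolds.

\begin{thm}\label{gap}
Let $(M_i,x_i)$ be a sequence of Riemannian $n$-manifolds such that $B_{30}(x_i)$ has compact closure, does not meet $\partial M_i$, and satisfies $\Ric\ge-(n-1)$. Put $\Gamma_i=\pi_1(B_{30}(x_i),x_i)$. Let $\Gamma_i^\delta$ be the normal subgroup generated by the classes that are freely homotopic in $B_{30}(x_i)$ to loops of length less than $\delta$.

Then there is $r>0$ with the following property. For every $\delta>0$, there are infinitely many $i$ such that every loop at $x_i$ of length less than $r$ represents an element of $\Gamma_i^\delta$.
\end{thm}

The groups $\Gamma_i^\delta$ and the plan of proving that they stabilize come from Sormani and Wei; compare also the gap lemma of Kapovitch and Wilking \cite[Lemma 2.4]{KW}. The passage from Theorem \ref{gap} to Theorem \ref{semi} is the iterated subdivision of a disc from \cite{PanWei,Wang1,Wang2}, which we reprove. Our contribution is the proof of Theorem \ref{gap}.

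Here is the idea. If the theorem fails, then some cover of $B_{30}(x_i)$ carries a long chain of finite groups $H_1\supsetneq\dots\supsetneq H_K$ acting at widely separated scales. For two points $q,z$, let $R_k(q,z)$ be the proportion of the orbit $H_kz$ that is at least as close to $q$ as $z$ is. For a random pair, $R_k$ has mean about $1/2$. If $z$ is replaced by the midpoint of $q$ and $z$, the triangle inequality forces this mean to drop by a definite amount, for every $k$. On the other hand, the functions $R_k$ are almost uncorrelated, and passing to the midpoint increases densities by a bounded factor. Together these facts give $K\le C(n)\sqrt K$.

The paper is arranged as follows. Section 2 recalls the comparison estimates and reduces Theorem \ref{semi} to Theorem \ref{gap}. Section 3 bounds the volume of a thickened bisector. In Section 4 this bound gives the decorrelation, and hence the bound on $K$. Section 5 constructs the chain and proves Theorem \ref{gap}.

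\tableofcontents

\section{Preliminaries}

All manifolds are connected. We write $C(n)$, $C(n,\delta)$, and so on, for positive constants that depend only on the listed quantities and may change from line to line.

\subsection{Volume comparison}

Let $W$ be a Riemannian $n$-manifold without boundary, not necessarily complete, and let $o\in W$. We call $(W,o)$ \emph{admissible} if $\Ric\ge-(n-1)$ on $W$ and the closed ball $\bar B_{20}(o)$ is compact. We denote by $\mu$ the Riemannian measure, normalized by $\mu(B_1(o))=1$. Integrals are taken with respect to $\mu$ or $\mu\times\mu$.

In the setting of Theorem \ref{gap}, every connected Riemannian cover of $B_{30}(x_i)$, with a base point $o$ over $x_i$, is admissible. Indeed, geodesics lift, so $\exp_o$ is defined on all vectors of length less than $30$. The proof of the Hopf-Rinow theorem then shows that $\bar B_{20}(o)$ is the image of a compact ball under $\exp_o$.

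Let $(W,o)$ be admissible and $z\in B_5(o)$. Then $\bar B_{15}(z)$ is compact, so polar coordinates at $z$ cover it up to a null set. Write the volume element as $J(t,\xi)\,dt\,d\xi$. Bishop's comparison says that $J(t,\xi)/\sinh^{n-1}t$ is non-increasing in $t$ up to the cut point; see \cite[Section 7.1]{Pet}. We need three standard consequences.

\begin{lem}\label{comp}
Let $(W,o)$ be admissible.\\
(1) $\mu(B_{15}(o))\le C(n)$. For $\eta>0$, the ball $B_5(o)$ is covered by at most $C(n,\eta)$ sets of diameter at most $\eta$.\\
(2) Let $q\in B_2(o)$. Almost every $z\in B_2(o)$ is joined to $q$ by a unique minimal geodesic. If $m(q,z)$ is its midpoint, then for every Borel function $f\ge0$,
$$\int_{B_2(o)}f(m(q,z))\,d\mu(z)\le C(n)\int_W f.$$
(3) Let $u=d(z,\cdot)$ with $z\in B_4(o)$, and let $a>0$. If $f\ge0$ is Lipschitz and vanishes outside $\{a\le u\le10\}$, then
$$-\int_W\langle\nabla f,\nabla u\rangle\le n\coth(a)\int_W f.$$
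\end{lem}

\begin{proof}
Part (1) follows from the Bishop-Gromov inequality by the usual packing argument. Part (2) follows in polar coordinates at $q$ from $J(t,\xi)\le(2\cosh2)^{n-1}J(t/2,\xi)$ for $t\le4$. Part (3) is the weak form of Laplacian comparison: integrate $-J\partial_tf$ by parts along each ray, discard the non-positive term at the cut point, and use $\partial_tJ\le(n-1)\coth(t)J$.
\end{proof}

\subsection{Loop fillings}

In this subsection we deduce Theorem \ref{semi} from Theorem \ref{gap}, following \cite{PanWei,Wang1,Wang2}. Let $X$ be as in Theorem \ref{semi}. As a limit of proper length spaces, it is proper and geodesic.

Let $D$ be the closed disc. A map from $D$ to a metric space is \emph{$\delta$-continuous} if every point of $D$ has a neighborhood whose image has diameter less than $\delta$ (compare \cite{Klee}). A \emph{$\delta$-filling} of a loop $\gamma$, defined on $\partial D$, is a $\delta$-continuous extension of $\gamma$ to $D$.

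\begin{lem}\label{fill}
For $x\in B_4(p)$ and $\epsilon>0$, there is $r>0$ such that every loop in $B_r(x)$ has a $\delta$-filling in $B_\epsilon(x)$ for every $\delta>0$.
\end{lem}

\begin{proof}
Choose $x_i\in M_i$ converging to $x$. After multiplying all metrics by a large constant and dropping finitely many $i$, we may assume that $\epsilon\ge31$ and that Theorem \ref{gap} applies to $(M_i,x_i)$. Choose $r\le1$ so that its conclusion holds for loops of length less than $5r$.

Let $\gamma$ be a loop in $B_r(x)$ and let $\delta>0$. For large $i$, there is a Gromov-Hausdorff approximation $f:B_{30}(x_i)\to B_{31}(x)$ that changes distances by less than $\delta$. By approximating the points of a fine partition of $\gamma$, we also find a broken geodesic loop $\gamma_i$ in $B_{2r}(x_i)$ with $d(f\circ\gamma_i,\gamma)<\delta$ pointwise. Fix such an $i$ among those that Theorem \ref{gap} provides for $\delta$.

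Cut $\gamma_i$ into arcs of length less than $r$, and join their ends to $x_i$ by minimal geodesics. This shows that $\gamma_i$ is freely homotopic in $B_{30}(x_i)$ to a product of loops at $x_i$ of length less than $5r$. By the choice of $i$, it is then freely homotopic to a product of conjugates of loops of length less than $\delta$. Equivalently, $\gamma_i$ extends to a continuous map into $B_{30}(x_i)$ defined on $D$ minus finitely many open discs, with disjoint closures in the interior of $D$, such that the boundary of each hole goes to a loop of length less than $\delta$.

Send each hole to one point of its boundary loop. We obtain a $\delta$-filling $F$ of $\gamma_i$, and $f\circ F$ is $2\delta$-continuous. Replacing the values of $f\circ F$ on $\partial D$ by those of $\gamma$ gives a $4\delta$-filling of $\gamma$ in $B_{31}(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{semi}, assuming Theorem \ref{gap}]
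Take $\epsilon>0$ so small that the compact set $Z=\bar B_{3\epsilon}(x)$ lies in $B_4(p)$. By Lemma \ref{fill} and a Lebesgue number argument, for each $j\ge1$ there is $0<r_j\le2^{-j}\epsilon$ with the following property: a loop that meets $Z$ and has diameter less than $2r_j$ has, for every $\delta>0$, a $\delta$-filling whose image has diameter at most $2^{-j}\epsilon$.

Let $r$ be given by Lemma \ref{fill} for $x$ and $\epsilon$, and let $\gamma$ be a loop in $B_r(x)$. Starting from an $r_1$-filling $F_1$ in $B_\epsilon(x)$, we construct $r_j$-fillings $F_j$ of $\gamma$ with
\begin{equation}\label{cauchy}
\sup_D d(F_j,F_{j+1})\le2^{1-j}\epsilon.
\end{equation}
These bounds keep the image of each $F_j$ in $Z$.

Given $F_j$, triangulate $D$ so finely that the image of each closed triangle has diameter less than $r_j$. Let $F_{j+1}=F_j$ at the vertices and on $\partial D$, and let $F_{j+1}$ map every other edge to a minimal geodesic. The boundary of each triangle now goes to a loop that meets $Z$ and has diameter less than $2r_j$. Extend $F_{j+1}$ over the triangle by an $(r_{j+1}/2)$-filling whose image has diameter at most $2^{-j}\epsilon$. The closed triangles containing a given point cover a neighborhood of it, so $F_{j+1}$ is $r_{j+1}$-continuous. Comparing both maps with their common value at a vertex gives \eqref{cauchy}.

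The maps $F_j$ converge uniformly to an extension $F:D\to Z$ of $\gamma$. The oscillation of $F$ at any point is at most $r_j+2\sup_D d(F,F_j)$ for every $j$, so $F$ is continuous. Thus $\rho(t,x)\le4\epsilon$ for $t\le\min\{r,\epsilon\}$.
\end{proof}

\section{Bisectors}

In a complete manifold, the points equidistant from two distinct points form a null set. We need a quantitative version of this classical fact that does not deteriorate under collapsing. The proof uses that the sum and the difference of two distance functions have orthogonal gradients.

\begin{lem}\label{bisector}
Let $(W,o)$ be admissible, let $0<\delta\le1$, and let $z,z'\in B_4(o)$ satisfy $d(z,z')\ge\delta$. Then for all $\eta>0$,
$$\mu\{q\in B_4(o) : |d(q,z)-d(q,z')|\le\eta\}\le C(n,\delta)\,\eta.$$
\end{lem}

\begin{proof}
By Lemma \ref{comp}(1), we may assume $\eta\le\delta/8$. Put
$$u=d(z,\cdot),\quad v=d(z',\cdot),\quad s=u+v,\quad w=u-v,\quad c=\langle\nabla u,\nabla v\rangle.$$
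Let $A=\{|w|\le\eta\}$ and $E=\{|w|\le\delta/2,\ s\le17\}$. Since $s\ge\delta$, we have $\delta/4\le u,v\le9$ on $E$. Hence $\mu(E)\le C(n)$. Moreover, for test functions vanishing outside $E$, Lemma \ref{comp}(3) applies to both $u$ and $v$ with the constant $\Lambda=n\coth(\delta/4)$.

Let $\psi=\max\{e^{-\Lambda s}-e^{-17\Lambda},0\}$, so that $0\le\psi\le1$. Almost everywhere on $E$ we have $|\nabla u|=|\nabla v|=1$, and therefore
\begin{gather*}
\langle\nabla w,\nabla u\rangle=-\langle\nabla w,\nabla v\rangle=1-c,\\
-\langle\nabla\psi,\nabla u\rangle=-\langle\nabla\psi,\nabla v\rangle\ge\Lambda\psi(1+c).
\end{gather*}
Let $\chi\ge0$ be a smooth function supported in $[-\delta/2,\delta/2]$. Testing $u$ and $v$ with $f=\chi(w)\psi$ gives the two inequalities
\begin{equation}\label{test}
\mp\int\chi'(w)\psi(1-c)+\Lambda\int\chi(w)\psi(1+c)\le\Lambda\int\chi(w)\psi.
\end{equation}

First we add them, and get $\int\chi(w)\psi c\le0$. Letting $\chi$ decrease to the indicator function of $[-\eta,\eta]$, we obtain
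\begin{equation}\label{first}
\int_A\psi\le\int_A\psi(1-c).
\end{equation}

Next we take a function $\chi$ that rises from $0$ to $3\eta$ on $[-2\eta,2\eta]$, with $\chi'=1$ on $[-\eta,\eta]$, and returns to $0$ on $[\delta/4,\delta/2]$, with $\chi'\ge-16\eta/\delta$ everywhere. Since $|c|\le1$, inequality \eqref{test} with the plus sign gives
\begin{equation}\label{second}
\int_A\psi(1-c)\le\Big(3\Lambda+\frac{32}{\delta}\Big)\eta\,\mu(E).
\end{equation}
On $B_4(o)$ we have $s\le16$, so $\psi\ge e^{-16\Lambda}-e^{-17\Lambda}$ there. The lemma follows from \eqref{first} and \eqref{second}.
\end{proof}

For each $0<\delta\le1$, we fix a number $\theta(\delta)\in(0,1/2]$, depending only on $n$ and $\delta$, such that the set in Lemma \ref{bisector} has measure at most $\delta$ when $\eta=\theta(\delta)$.

\section{Finite groups with small orbits}

In this section we bound the number of separated scales at which a finite group can act.

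\begin{prop}\label{chain}
Let $H_1\supsetneq H_2\supsetneq\dots\supsetneq H_K$ be finite groups acting freely and isometrically on an admissible $(W,o)$, with $H_1o\subset B_1(o)$ and $|H_K|\ge8$. Suppose that for each $1\le k<K$ there is $0<\delta_k\le2^{-k}$ such that, for all $z\in B_4(o)$,\\
(1) $d(z,hz)\ge\delta_k$ if $h\in H_1\setminus H_k$,\\
(2) $d(z,hz)\le\theta(\delta_k)$ if $h\in H_{k+1}$.\\
Then $K\le C(n)$.
\end{prop}

We keep these assumptions throughout the section. The sets
$$U=H_1B_1(o)\subset B_2(o),\qquad V=H_1B_3(o)\subset B_4(o)$$
are invariant under every $H_k$, and $1\le\mu(U)\le\mu(V)\le C(n)$. A midpoint of $q,z\in U$ is at distance less than $2$ from $q$, so it lies in $V$. Define
$$S_k(q,z)=\{h\in H_k\mid d(q,hz)\le d(q,z)\},\qquad R_k(q,z)=\frac{|S_k(q,z)|}{|H_k|}.$$
We have $S_k(z,q)=S_k(q,z)^{-1}$, so $R_k$ is symmetric. For $g\in H_k$,
\begin{equation}\label{rank}
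R_k(q,gz)=\frac{|\{h\in H_k\mid d(q,hz)\le d(q,gz)\}|}{|H_k|}.
\end{equation}

By Lemma \ref{bisector} with $\eta\to0$, the distances $d(q,hz)$, $h\in H_1$, are distinct for almost every $(q,z)\in V\times V$. For such a pair, \eqref{rank} shows that
\begin{equation}\label{uniform}
g\mapsto|H_k|\,R_k(q,gz)\ \text{ is a bijection from } H_k \text{ to } \{1,\dots,|H_k|\}.
\end{equation}
This is the classical observation that Brillouin zones are fundamental domains; see \cite{VPRS}. In particular, the function
$$\phi_k=\frac12+\frac1{2|H_k|}-R_k$$
satisfies $|\phi_k|\le1$, and $\sum_{g\in H_k}\phi_k(q,gz)=0$ almost everywhere on $V\times V$.

The first lemma says that $\phi_k$ acquires a positive mean when we pass to midpoints.

\begin{lem}\label{bias}
For every $k$, we have $\int_{U\times U}\phi_k(q,m(q,z))\ge1/16$.
\end{lem}

\begin{proof}
We drop the index $k$, and write $N=|H|$ and $m=m(q,z)$. If $h\in S(q,m)$ and $h'\in S(m,z)$, then
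$$d(q,hh'z)\le d(q,hm)+d(m,h'z)\le d(q,m)+d(m,z)=d(q,z).$$
Thus
$$S(q,m)\,S(m,z)\subset S(q,z).$$
Both factors contain the identity, so $R(q,m)$ and $R(m,z)$ are at most $R(q,z)$. If $R(q,z)<1$, choose $g\in H\setminus S(q,z)$. Then $S(q,m)$ and $gS(m,z)^{-1}$ are disjoint, so $R(q,m)+R(m,z)\le1$. In all cases,
$$R(q,m)+R(m,z)\le\min\{1,2R(q,z)\}+\mathbf 1_{\{R(q,z)=1\}}.$$

We average this inequality over $U\times U$. The two terms on the left have the same average, by the symmetry of $R$ and of $m$. Since $U$ and $\mu$ are $H$-invariant, \eqref{uniform} shows that the right side has average
$$\frac1N\sum_{j=1}^N\min\Big\{1,\frac{2j}N\Big\}+\frac1N\le\int_0^1\min\{1,2t\}\,dt+\frac2N=\frac34+\frac2N.$$
So $R(q,m)$ has average at most $\frac38+\frac1N$, and $\phi(q,m)$ has average at least $\frac18-\frac1{2N}$. The lemma follows because $N\ge8$ and $\mu(U)\ge1$.
\end{proof}

The second lemma says that the functions $\phi_k$ are almost orthogonal.

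\begin{lem}\label{orth}
For $k\le l$, we have $\big|\int_{V\times V}\phi_k\phi_l\big|\le C(n)\,2^{k-l}$.
\end{lem}

\begin{proof}
This is clear for $k=l$, so let $k<l$. Since $V$ is $H_l$-invariant and $\phi_l$ sums to zero over almost every $H_l$-orbit,
$$\int_{V\times V}\phi_k\phi_l=\frac1{|H_l|}\sum_{g\in H_l}\int_{V\times V}\big(\phi_k(q,gz)-\phi_k(q,z)\big)\,\phi_l(q,gz).$$
It is therefore enough to bound the integral of $|R_k(q,gz)-R_k(q,z)|$ for each $g\in H_l$.

Assumption (2) gives $|d(q,gz)-d(q,z)|\le\theta(\delta_{l-1})$. So by \eqref{rank}, $|R_k(q,gz)-R_k(q,z)|$ is at most the proportion of $h\in H_k$ for which
\begin{equation}\label{tie}
|d(q,hz)-d(q,z)|\le\theta(\delta_{l-1}).
\end{equation}
The elements of $H_{l-1}$ make up a proportion at most $2^{k-l+1}$ of $H_k$. For any other $h\in H_k$ and any $z\in V$, assumption (1) gives $d(z,hz)\ge\delta_{l-1}$. By the choice of $\theta$, the points $q\in V$ satisfying \eqref{tie} then form a set of measure at most $\delta_{l-1}\le2^{1-l}$. Hence
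\[
\int_{V\times V}|R_k(q,gz)-R_k(q,z)|\le2^{k-l+1}\mu(V)^2+2^{1-l}\mu(V)\le C(n)\,2^{k-l}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{chain}]
Let $\Phi=\phi_1+\dots+\phi_K$. Lemma \ref{orth} gives $\int_{V\times V}\Phi^2\le C(n)K$. By Lemma \ref{bias}, Lemma \ref{comp}(2) with $f=|\Phi(q,\cdot)|\mathbf 1_V$, and the Cauchy-Schwarz inequality,
$$\frac K{16}\le\int_{U\times U}\Phi(q,m(q,z))\le C(n)\int_{V\times V}|\Phi|\le C(n)\sqrt K.$$
Therefore $K\le C(n)$.
\end{proof}

\section{Proof of Theorem \ref{gap}}

Let $(Y_i,\tilde x_i)$ be the universal cover of $(B_{30}(x_i),x_i)$, with deck group $\Gamma_i$. Then $\Gamma_i^\delta$ is generated by the elements that move some point of $Y_i$ by less than $\delta$.

To avoid passing repeatedly to subsequences, we fix a non-principal ultrafilter on $\mathbb N$. A statement holds for \emph{almost all} $i$ if the set of $i$ for which it holds belongs to the ultrafilter. Thus either a statement or its negation holds for almost all $i$. Also, finitely many statements that each hold for almost all $i$ hold together for infinitely many $i$.

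The following packing argument supplies the finite groups.

\begin{lem}\label{small}
For every $\eta>0$ there is $\delta>0$ such that, for each $\sigma>0$, the following holds for almost all $i$: any two points $y,y'\in B_5(\tilde x_i)$ in the same $\Gamma_i^\delta$-orbit satisfy $d(y',\Gamma_i^\sigma y)\le\eta$.
\end{lem}

\begin{proof}
Otherwise, for some $\eta$ and every $\delta$, there is $\sigma$ for which the assertion fails for almost all $i$. Necessarily $\sigma<\delta$. Iterating, we get $\sigma_1>\sigma_2>\cdots$ such that, for each $j$ and almost all $i$, there are $y_j,y_j'\in B_5(\tilde x_i)$ with
$$y_j'\in\Gamma_i^{\sigma_j}y_j,\qquad d(y_j',\Gamma_i^{\sigma_{j+1}}y_j)>\eta.$$
Given $L$, choose one $i$ for which these pairs exist for all $j\le L$. If $j<l\le L$, then $y_l'=gy_l$ for some $g\in\Gamma_i^{\sigma_l}\subset\Gamma_i^{\sigma_{j+1}}$. Hence
$$\eta<d(y_j',gy_j)\le d(y_j',y_l')+d(y_l,y_j).$$
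Cover $B_5(\tilde x_i)$ by $C(n,\eta)$ sets of diameter at most $\eta/2$, as in Lemma \ref{comp}(1). A product of two of these sets contains at most one of the $L$ pairs. This is impossible for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Suppose that the theorem fails. Then for every $r>0$ there is $\delta>0$ such that, for all large $i$, some element of $\Gamma_i\setminus\Gamma_i^\delta$ moves $\tilde x_i$ by less than $r$. This property and that of Lemma \ref{small} both persist when $\delta$ is decreased. Starting from $\delta_0=1$, we can therefore choose $0<\delta_{k+1}\le\delta_k/2$ inductively so that, for each $k\ge0$,\\
(a) Lemma \ref{small} holds with $\eta=\theta(\delta_k)$ and $\delta=\delta_{k+1}$;\\
(b) for all large $i$, some element of $\Gamma_i\setminus\Gamma_i^{\delta_{k+1}}$ moves $\tilde x_i$ by less than $\delta_k$.

Let $K\ge1$ be arbitrary and put $\sigma=\delta_{K+3}$. Fix one $i$ for which the conclusions of (a), with this $\sigma$, and of (b) hold for all $k\le K+2$. Let $W=Y_i/\Gamma_i^\sigma$ and let $o$ be the image of $\tilde x_i$. Then $(W,o)$ is admissible. For $1\le k\le K+3$, the group $G_k=\Gamma_i^{\delta_k}/\Gamma_i^\sigma$ acts freely and isometrically on $W$ by deck transformations. Put
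$$H_k=\{h\in G_k\mid d(o,ho)<1\}.$$
We check that $H_1,\dots,H_K$ satisfy the assumptions of Proposition \ref{chain}.

If $h\in G_k$ and $z,hz\in B_5(o)$, then $z$ and $hz$ have lifts in $B_5(\tilde x_i)$, and these lie in the same $\Gamma_i^{\delta_k}$-orbit. By (a),
\begin{equation}\label{disp}
d(z,hz)\le\theta(\delta_{k-1})\le1/2.
\end{equation}
This applies to all $h\in H_k$ and $z\in B_4(o)$, which gives assumption (2). It also applies with $z=o$ to a product of two elements of $H_k$, and shows that the product lies in $H_k$. Since $H_k$ is closed under inverses, it is a group. It is finite because $\bar B_1(o)$ is compact.

An element $h\in H_1\setminus H_k$ does not belong to $G_k$. So each of its representatives in $\Gamma_i$ moves every point of $Y_i$ by at least $\delta_k$, and $h$ moves every point of $W$ by at least $\delta_k$. This is assumption (1).

Finally, for $1\le k\le K+2$, the element in (b) belongs to $\Gamma_i^{\delta_k}$, and its image lies in $H_k\setminus H_{k+1}$. Hence $H_1\supsetneq\dots\supsetneq H_{K+3}$, and in particular $|H_K|\ge8$.

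Proposition \ref{chain} now gives $K\le C(n)$, which is absurd because $K$ was arbitrary. This proves Theorem \ref{gap}, and with it Theorem \ref{semi}.
\end{proof}

\end{document}
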